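# Cosmic relic probes of sterile neutrino transition magnetic moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** A keV–MeV sterile neutrino with a transition magnetic moment is produced in the early Universe, and the same coupling later makes it decay into a photon. We derive an analytic lower bound on its abundance and confront the decay signal with existing data. The result constrains $\Lambda=(\sum_i|\tilde\lambda_{i4}|^2)^{1/2}$, for any flavor structure and CP phases. If the Universe was radiation dominated from a temperature of 5 MeV, COBE/FIRAS and Planck give $\Lambda<2.8\times10^{-15}\mu_B\,(10\ \mathrm{keV}/m_4)$ for $m_4=1$–25 keV. For reheating above 20 GeV the limit is three times stronger and extends to 250 keV. For masses up to 5 MeV we exclude bands reaching $4\times10^{-18}\mu_B$. At 10 keV the limit is more than two orders of magnitude below the reach of proposed $^{51}$Cr experiments, and below the laboratory, stellar and supernova bounds.

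## I. Introduction

A transition magnetic moment (TMM) is one of the simplest ways for a gauge singlet lepton to couple to the Standard Model. This dipole portal [1,2] can be tested through electron and nuclear recoils. Miranda, Papoulias, Sanders, Tórtola and Valle [3] expressed such searches in terms of the fundamental moments $\tilde\lambda_{i4}$. They found that a $^{51}$Cr source could reach about $10^{-12}\mu_B$ for sterile masses $m_4\lesssim750$ keV.

Xenon detectors have since brought the laboratory limits to about $10^{-11}\mu_B$ [4–6]. Red giants probe about $10^{-12}\mu_B$ for $m_4\lesssim20$ keV [2]. The strongest keV–MeV bounds known to us come from the decays of sterile neutrinos emitted by supernovae [7]. Cosmological studies have concentrated on nucleosynthesis and $N_{\rm eff}$, which require a nearly thermal population [2,8]. X-ray limits on the TMM also exist, but they assume that the sterile state is the dark matter [9].

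In this paper we use the much smaller population that the TMM itself must create. The strategy is that of the "irreducible axion background" of Langhoff, Outmezguine and Rodd [10]; see also Ref. [11]. It has been applied to sterile neutrinos produced by mixing [10,12] but, to our knowledge, not to the dipole portal. Our contributions are a closed-form lower bound on the dipole-induced abundance and the resulting limits on the TMMs.

We assume one Majorana sterile neutrino whose dominant decay is radiative, and a standard expansion history after reheating. Section II derives the abundance, Sec. III describes the observational inputs, Sec. IV gives the limits, and Sec. V concludes.

## II. Basic formalism

### A. Transition moments of a massive sterile lepton

In the notation of Refs. [3,13], the active–sterile part of the electromagnetic Hamiltonian is

$$H=-\frac12\sum_{i=1}^3\tilde\lambda_{i4}\,\nu_{iL}^TC^{-1}\sigma^{\alpha\beta}\nu_{4L}F_{\alpha\beta}+\text{h.c.}\tag{1}$$

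The light masses are negligible here. Hence only the combination $\sum_i\tilde\lambda_{i4}\nu_i/\Lambda$ couples to $\nu_4$, with strength

$$\Lambda^2=|\tilde\lambda_{14}|^2+|\tilde\lambda_{24}|^2+|\tilde\lambda_{34}|^2 .\tag{2}$$

A thermal bath populates all active combinations equally, so the production rate depends on $\Lambda$ alone.

By contrast, a beam of flavor $\alpha$ measures $|\sum_iK^*_{\alpha i}\tilde\lambda_{i4}|$, where $K$ is the lepton mixing matrix. This quantity can vanish through cancellations, and by the Cauchy–Schwarz inequality it never exceeds $\Lambda$. A limit on $\Lambda$ therefore bounds every $|\tilde\lambda_{i4}|$ and every such effective moment.

We write $m=m_4/\mathrm{keV}$ and $\Lambda_{15}=\Lambda/(10^{-15}\mu_B)$, with $\mu_B=0.2963\ \mathrm{MeV}^{-1}$. The decay $\nu_4\to\nu\gamma$ gives one photon of energy $m_4/2$. Its width and the corresponding lifetime are [7]

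$$\Gamma=\frac{\Lambda^2m_4^3}{8\pi},\qquad \tau=\frac{1.88\times10^{20}\ \mathrm s}{\Lambda_{15}^2\,m^3}.\tag{3}$$

### B. Neutrino–electron scattering in the plasma

Thermal chirality-flip rates have been computed in Refs. [14–16]. We need only a lower bound, which can be obtained by hand at leading order in $\alpha$.

For relativistic particles, the $\nu e\to\nu_4e$ cross-section of Refs. [2,3] becomes

$$\frac{d\sigma}{dQ^2}=\alpha\Lambda^2\left(\frac1{Q^2}-\frac1s\right),\qquad 0<Q^2<s .\tag{4}$$

**Screening.** In an isotropic plasma the rate is a sum of non-negative longitudinal and transverse terms. In each, the photon propagator factor $Q^{-4}$ is replaced by $|Q^2+\Pi_{L,T}|^{-2}$. For a spacelike photon with $x=\omega/|\mathbf q|$, the self-energies are [17]

$$\Pi_L=m_D^2(1-x^2)\left(1-x\,\mathrm{artanh}\,x+\frac{i\pi x}2\right),\qquad \Pi_T=\frac{m_D^2-\Pi_L}{2},\tag{5}$$

with $m_D^2=4\pi\alpha T^2/3$.

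We claim that $|\Pi_{L,T}|\le m_D^2$. Put $w=x^2$. Since $w\le x\,\mathrm{artanh}\,x\le w/(1-w)$, the real part of $\Pi_L/m_D^2$ lies between $1-2w$ and $(1-w)^2$. The square of its imaginary part is at most $3w(1-w)^2$. The claim for $\Pi_L$ follows from

$$(1-2w)^2+3w(1-w)^2=1-w(1-w)(1+3w)\le1,$$

$$(1-w)^4+3w(1-w)^2\le(1-w^2)^2\le1 .$$

The claim for $\Pi_T$ then follows from Eq. (5).

Replacing $Q^{-4}$ by $(Q^2+m_D^2)^{-2}$ thus underestimates the rate. With this replacement Eq. (4) integrates to $\sigma=\alpha\Lambda^2\phi(s/m_D^2)$, where

$$\phi(r)=\left(1+\frac2r\right)\ln(1+r)-2,\qquad \ln r-2\le\phi(r)\le\ln(1+r).\tag{6}$$

**Thermal average.** There are two neutrino states and four $e^\pm$ states. With $f$ the Fermi–Dirac distribution, the production rate per unit volume obeys

$$R\ge8\int\frac{d^3p\,d^3k}{(2\pi)^6}f(p)f(k)(1-\cos\theta)\int d\sigma\,[1-f(k')]\equiv R_1-R_2 .\tag{7}$$

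Here $p$ and $k$ are the incoming neutrino and electron momenta, and primes denote outgoing ones. The term $R_2$ is the Pauli-blocking correction, and $s=2pk(1-\cos\theta)$.

For $R_1$ we need $a_1=\int_0^\infty x^2dx/(e^x+1)=1.803$. With this weight,

$$\langle\ln x\rangle=\psi(3)+\frac{\ln2}{3}+\frac{\zeta'(3)}{\zeta(3)}=0.989 .$$

The flux-weighted angular average of $\ln[(1-\cos\theta)/2]$ is $-1/2$. Hence $\langle\ln(s/T^2)\rangle=\ln4-\tfrac12+2(0.989)=2.864$, which we insert in the lower bound of Eq. (6).

For $R_2$ we use $f(p)f(k)\le e^{-(p+k)/T}=e^{-(p'+k')/T}$. The squared amplitude depends only on $s$ and $Q^2$, so we may exchange initial and final momenta. This leaves a total cross-section averaged with the weights $e^{-p'/T}$ and $e^{-k'/T}f(k')$.

These weights have normalizations $2$ and $a_2=2-a_1=0.197$. Their mean momenta are $3T$ and $(6-7\pi^4/120)T/a_2=1.614\,T$. Therefore $\langle s\rangle=\frac83\langle p'\rangle\langle k'\rangle=12.9\,T^2$.

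Applying Jensen's inequality to the upper bound in Eq. (6), we obtain

$$R\ge\frac{2\alpha\Lambda^2T^6}{\pi^4}\left[a_1^2\left(0.864+\ln\frac{T^2}{m_D^2}\right)-2a_2\ln\left(1+\frac{12.9\,T^2}{m_D^2}\right)\right].\tag{8}$$

We use Eq. (8) in two temperature windows.

* **From 1 to 5 MeV.** Here $m_D^2=0.0306\,T^2$, so $R\ge0.241\,\alpha\Lambda^2T^6$. Finite masses change the rate by about $m_4^2\langle1/s\rangle\simeq0.1\,m_4^2/T^2$ and $0.2\,m_e^2/T^2$. For $m_4\le1$ MeV these average to at most about 3% over the window.

* **From 5 to 20 GeV.** We count only the three charged leptons as targets. We overestimate screening by using the full Standard Model value $m_D^2=11e^2T^2/3\simeq0.36\,T^2$. This gives $R\ge0.29\,\alpha\Lambda^2T^6$. A possible $Z$ dipole multiplies the two lepton helicity amplitudes by $1+c\,g_{L,R}$ for some $c$. Minimizing over $c$ shows that it can lower the rate by at most the fraction $g_V^2/(g_V^2+g_A^2)$, below 1%.

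In both windows we therefore adopt

$$R\ge0.23\,\alpha\Lambda^2T^6 .\tag{9}$$

### C. Inverse decays

Sterile neutrinos are also made by $\nu\gamma\to\nu_4$. Photons are never colder than neutrinos, so evaluating both distributions at $T_\nu$ underestimates this rate.

After summing over the $\nu_4$ spin, the phase space is symmetric under exchange of the two incoming energies. The arithmetic–geometric mean inequality gives

$$\tfrac12\left[f_\nu(p)f_\gamma(k)+f_\nu(k)f_\gamma(p)\right]\ge\left[(e^{2p/T_\nu}-1)(e^{2k/T_\nu}-1)\right]^{-1/2}\ge e^{-(p+k)/T_\nu}.$$

The Maxwell–Boltzmann rate is thus a lower bound:

$$R_{\rm inv}\ge\frac{\Gamma m_4^2T_\nu}{\pi^2}K_1(m_4/T_\nu).\tag{10}$$

We use it only for $T_\nu\le m_4$. There the photon thermal mass, $m_\gamma^2\le m_D^2/2$, lowers it by at most $3m_\gamma^2/2m_4^2\simeq2.3\%$.

### D. Relic abundance

Let $Y=n_4/T_\nu^3$ after production and before decay. We start from zero abundance at the reheating temperature $T_R$, since any earlier population only strengthens the limits.

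With $H=1.66\sqrt g\,T^2/M_{\rm Pl}$ and entropy conservation, Eq. (9) gives

$$Y_{\rm sc}\ge\frac{0.23\,\alpha\Lambda^2M_{\rm Pl}}{1.66\sqrt{10.75}}\int dT\left(\frac{10.75}{g}\right)^{3/2}.\tag{11}$$

The integral is 4 MeV in the lower window. In the upper window it exceeds 470 MeV, because $g\le106.75$.

For inverse decays we use $H\le6.0\,T_\nu^2/M_{\rm Pl}$, which holds before, during and after $e^\pm$ annihilation. Since $xK_1(x)\le1$, we have $\int_1^\infty x^3K_1\,dx\ge3\pi/2-1/3=4.38$. Then

$$Y_{\rm inv}\ge\frac{4.38\,\Lambda^2m_4M_{\rm Pl}}{8\pi^3\times6.0}.\tag{12}$$

Including the thermal-mass correction, both results take the form

$$Y\ge1.32\times10^{-12}\,\kappa\,\Lambda_{15}^2 .\tag{13}$$

For $1\ \mathrm{keV}\le m_4\le5$ MeV we consider three thermal histories.

| Scenario | Assumption | Value of $\kappa$ used |
|---|---|---|
| A | standard bath only at $T_\nu\le m_4$ | $m/430$ |
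| B | $T_R\ge5$ MeV | $1+m/430$ for $m_4\le1$ MeV; $m/430$ above |
| C | $T_R\ge20$ GeV | $100$ |

Scenario B is the conventional minimum reheating temperature [10,18]. Lower values are possible for special decay modes of the reheating particle [19]. Scenario A is included for that reason. For $m_4\lesssim50$ keV it uses only the epoch after deuterium formation, although it still assumes thermal neutrino spectra.

Let $F$ be the fraction of the dark matter that $\nu_4$ would make up if it were stable. With $T_{\nu,0}^3=613\ \mathrm{cm^{-3}}$ and $\rho_{\rm DM,0}=1.264\ \mathrm{keV\,cm^{-3}}$, Eqs. (3) and (13) give

$$F\ge6.4\times10^{-10}\,\kappa\,m\,\Lambda_{15}^2,\qquad F\tau\ge1.2\times10^{11}\,\frac{\kappa}{m^2}\ \mathrm s .\tag{14}$$

The bound on $F\tau$ does not depend on the coupling. We can therefore scan in $\tau$ at fixed $F\tau$.

## III. Observational tests of the relic population

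### A. Planck

Photons injected around and after recombination alter the anisotropies of the cosmic microwave background (CMB). Consider a dark matter fraction $F_{\gamma\gamma}$ that decays to two photons with lifetime $\tau$. Equation (9) of Ref. [10], a fit to the conservative constraints of Ref. [20], requires

$$F_{\gamma\gamma}\le\frac{\tau}{\tau_P}\exp\left[(t_P/\tau)^{2/3}\right],\qquad t_P=8.7\times10^{13}\ \mathrm s .\tag{15}$$

Here $\tau_P$ is the Planck limit on the lifetime of long-lived dark matter of the same mass. Published values depend on the energy and are typically of order $10^{25}$ s [21]; see Refs. [22,23] for photon lines with the 2018 data. We adopt the lower round value $\tau_P=10^{24}$ s at all masses.

Our photons have the same energy as in a two-photon decay but are half as numerous, so $F_{\gamma\gamma}=F/2$. Setting $u=(t_P/\tau)^{2/3}$, a point is excluded if

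$$b\,u^3e^{-u}>1,\qquad b=8.0\times10^6\,\frac{\kappa}{m^2}\,\frac{\tau_P}{10^{24}\ \mathrm s}.\tag{16}$$

The corresponding coupling is

$$\Lambda_{15}=1.47\times10^3\,u^{3/4}m^{-3/2}.\tag{17}$$

### B. COBE/FIRAS

Earlier decays distort the CMB spectrum. We use the 95% C.L. limits $|\mu|<4.7\times10^{-5}$ [24] and $y<8.3\times10^{-6}$ [25].

In the standard two-era approximation [26], a fractional energy release $\Delta$ gives $y=\Delta/4$ at $z<5\times10^4$. At higher redshift it gives $\mu=1.401\,\Delta$, with the release weighted by the visibility $J=\exp[-(z/2\times10^6)^{5/2}]$. The data therefore require

$$\Delta_{y\text{-era}}<3.32\times10^{-5},\qquad\Delta_{\rm total}<6.7\times10^{-5}.\tag{18}$$

We count only decays at $t\le3\times10^{12}$ s, that is, at $z_i\ge2400$. We need the fraction $\eta$ of the photon energy that reaches the plasma before recombination.

A photon of energy $E$ loses energy to Compton recoil at the rate $n_e\sigma_TE^2/m_e$. It therefore retains a fraction $1/(1+X)$ of its comoving energy at $z=1500$, where

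$$X=\frac{E}{m_e z_i}\int_{1500}^{z_i}\frac{n_e\sigma_T}{H}\,dz\gtrsim80\,\frac E{m_e},\qquad\frac{n_e\sigma_T}{H}\simeq\frac{0.18\,z}{\sqrt{1+3400/z}} .$$

We have counted only the electrons from hydrogen and neglected photoabsorption. Klein–Nishina corrections reduce the loss rate by 8% at 10 keV. The fractional loss rate is larger at the higher energies we need, up to 125 keV. Hence

$$\eta\ge0.55\min(1,m/20).\tag{19}$$

The background satisfies $\rho_{\rm DM}/\rho_\gamma=4850\,a$ and $a\ge(t/t_r)^{1/2}$, with $t_r=2.39\times10^{19}$ s. Half of the rest energy goes into photons. With $\xi=t/\tau$ we obtain

$$\Delta\ge\frac{4850\,\eta F}{2}\left(\frac\tau{t_r}\right)^{1/2}W,\qquad W=\int d\xi\,\xi^{1/2}e^{-\xi}J .\tag{20}$$

### C. X-ray line searches

The thermal velocity of $\nu_4$ today is about $0.16\,m^{-1}$ km/s. It therefore follows the dark matter in the Galactic halo, as discussed for axions in Ref. [10].

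At a mass of 10 keV, XMM-Newton requires a two-photon lifetime above about $10^{29}$ s (Ref. [27], as quoted in Ref. [10]). For our one-photon decay this means

$$\frac F\tau\,e^{-t_0/\tau}<2\times10^{-29}\ \mathrm s^{-1},\qquad t_0=4.35\times10^{17}\ \mathrm s .\tag{21}$$

## IV. Results

### A. Upper limit

We first show that, for $\kappa\ge1$ and $m\le25\sqrt\kappa$, FIRAS and Planck overlap and leave no gap in $\tau$.

In this mass range Eqs. (14) and (19) give $\eta F\tau\ge1.05\times10^8$ s. Equation (20) then becomes $\Delta\ge52\,W\,(\tau/\mathrm s)^{-1/2}$. We split the lifetimes into three ranges and keep only part of the integral in each.

| $\tau$ (s) | Range of $\xi$ | $J\ge$ | $W\ge$ | $\Delta\ge$ |
|---|---|---|---|---|
| $2\times10^6$ to $3\times10^8$ | $\xi\ge3$ | 0.36 | 0.031 | $9\times10^{-5}$ |
| $3\times10^8$ to $10^{11}$ | 0.1 to 2.5 | 0.87 | 0.62 | $1.0\times10^{-4}$ |
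| $10^{11}$ to $1.2\times10^{12}$ | 0.1 to 2.5 | 1 | 0.714 | $3.38\times10^{-5}$ |

The first two rows violate the second limit in Eq. (18). In the last row all counted decays occur at $t\ge10^{10}$ s, in the $y$ era, so the first limit is violated.

Planck takes over at $\tau=1.2\times10^{12}$ s. There $u=17.4$ and $u^3e^{-u}=1.5\times10^{-4}$. Since $b\ge1.28\times10^4$, Eq. (16) is satisfied.

The function $u^3e^{-u}$ has a single maximum. The exclusion therefore continues without interruption down to the small root $u_-=b^{-1/3}e^{u_-/3}\le0.044$. Inserting this root in Eq. (17) gives our main result:

$$\boxed{\;\Lambda<2.8\times10^{-15}\mu_B\left(\frac{10\ \mathrm{keV}}{m_4}\right)\kappa^{-1/4}\left(\frac{10^{24}\ \mathrm s}{\tau_P}\right)^{1/4}\;}\tag{22}$$

It holds with $\kappa=1$ for $m_4=1$–25 keV in scenario B, and with $\kappa=100$ for $m_4=1$–250 keV in scenario C.

It remains to check the large-coupling end, where the linear growth in Eq. (13) must saturate.

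*Scenario B.* For $\Lambda\le5\times10^{-11}\mu_B$, Eq. (13) stays below 2% of the equilibrium abundance and $\tau>4\times10^6$ s. The argument above thus applies. Larger couplings are excluded in the laboratory for any flavor structure. Indeed, solar neutrinos measure $\sum_iP_{ei}|\tilde\lambda_{i4}|^2$ [3], which at $pp$ energies is at least $\sin^2\theta_{13}\,\Lambda^2$. The XENONnT limit of $6.4\times10^{-12}\mu_B$ [4] then implies $\Lambda<4.4\times10^{-11}\mu_B$ at these masses.

*Scenario C.* This history includes B, so only $m>25$ needs checking. The abundance does not decrease with $\Lambda$. Whenever Eq. (13) exceeds $10^{-3}$, about 5% of the diluted equilibrium value, we may therefore use $Y=10^{-3}$ instead. This happens only in the first two rows of the table. It gives $F\ge12$ and, by Eq. (20), $\Delta>10^{-4}$.

The exclusion in scenario C thus extends up to $\tau=2\times10^6$ s, that is, to $\Lambda=9.7\times10^{-9}m^{-3/2}\mu_B$. This is at least $2.4\times10^{-12}\mu_B$, inside the SN1987A cooling exclusion derived for flavor-universal couplings [1,7].

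### B. Heavier states and minimal thermal histories

Outside the range of Eq. (22), Planck still excludes the band between the two roots of Eq. (16). Such a band exists whenever $b>e^3/27=0.74$. This holds up to 5 MeV in all three scenarios. Table I collects the results.

**Table I.** Excluded values of $\Lambda/\mu_B$ for $\tau_P=10^{24}$ s. Entries marked ">" follow from Eq. (22) and join previously excluded regions. The others are the Planck bands from Eqs. (16) and (17).

| $m_4$ | Scenario A | Scenario B | Scenario C |
|---|---|---|---|
| 1 keV | $1.3\times10^{-13}$ to $1.3\times10^{-11}$ | $>2.8\times10^{-14}$ | $>8.9\times10^{-15}$ |
| 10 keV | $7.3\times10^{-15}$ to $3.6\times10^{-13}$ | $>2.8\times10^{-15}$ | $>8.9\times10^{-16}$ |
| 25 keV | $2.4\times10^{-15}$ to $8.8\times10^{-14}$ | $>1.2\times10^{-15}$ | $>3.6\times10^{-16}$ |
| 100 keV | $4.2\times10^{-16}$ to $1.0\times10^{-14}$ | $2.8\times10^{-16}$ to $1.1\times10^{-14}$ | $>8.9\times10^{-17}$ |
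| 250 keV | $1.4\times10^{-16}$ to $2.3\times10^{-15}$ | $1.1\times10^{-16}$ to $2.5\times10^{-15}$ | $>3.6\times10^{-17}$ |
| 750 keV | $3.6\times10^{-17}$ to $4.0\times10^{-16}$ | $3.2\times10^{-17}$ to $4.2\times10^{-16}$ | $1.2\times10^{-17}$ to $5.5\times10^{-16}$ |
| 5 MeV | $3.8\times10^{-18}$ to $1.8\times10^{-17}$ | $3.8\times10^{-18}$ to $1.8\times10^{-17}$ | $2.0\times10^{-18}$ to $2.4\times10^{-17}$ |

### C. X-ray lines

At $m_4=10$ keV, put $v=t_0/\tau$, so that $\Lambda_{15}=0.658\sqrt v$. Equations (14) and (21) exclude $319\,\kappa\,v^2e^{-v}>1$.

For $\kappa=1$ this is the band $1.6\times10^{-16}<\Lambda/\mu_B<2.1\times10^{-15}$, which stops just short of Eq. (22). The two regions overlap for $\kappa\ge3$. Extending the lower window in Eq. (11) shows that this holds for $T_R\gtrsim13$ MeV. At 10 keV we then obtain

$$\Lambda<1.2\times10^{-16}\mu_B\quad(T_R\gtrsim13\ \mathrm{MeV}),\qquad\Lambda<5\times10^{-17}\mu_B\quad(T_R\ge20\ \mathrm{GeV}).\tag{23}$$

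### D. Comparison with earlier limits

In scenario B, Eq. (22) lies below the projected $^{51}$Cr reach [3] by a factor of about 35 at 1 keV and 900 at 25 keV. In scenario C the factor grows to $3\times10^4$ at 250 keV. The gain over present recoil data [4–6] is roughly ten times larger.

The supernova analysis of Ref. [7] uses a flavor-universal coupling $d$, related to ours by $\Lambda=2\sqrt3\,d$. Its cooling bound, $d\simeq10^{-13}\ \mathrm{MeV^{-1}}$, corresponds to $1.2\times10^{-12}\mu_B$. Its strongest quoted constraint, $d\simeq10^{-15}\ \mathrm{MeV^{-1}}$, corresponds to $1.2\times10^{-14}\mu_B$. That value is reached near 100 MeV, and the supernova bounds are weaker at our masses.

Equation (22) is below even that value for $m_4>2.4$ keV in scenario B, and at all masses in scenario C. Equation (23) is at least a hundred times below it, and so are the lower edges of the B and C exclusions from 250 keV upward.

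The limit in Eq. (22) is insensitive to the inputs, because the signal scales as $\Lambda^4$. A factor of two in the abundance moves it by 19%. Lowering $\tau_P$ by a factor of ten weakens it by a factor of 1.8. The maximum mass for a gap-free exclusion is more sensitive, since it scales as the square root of the abundance.

## V. Conclusions and outlook

We have derived an analytic lower bound on the abundance of sterile neutrinos produced by their own transition magnetic moments. Combined with existing CMB and X-ray data, it gives the limits in Eqs. (22) and (23) and the excluded bands of Table I. They apply to all three moments $\tilde\lambda_{i4}$ at once, whatever their phases.

These results have three limitations:

* They recast published constraints, using a published fit and a rounded value of $\tau_P$. They are not a new likelihood analysis.
* Above 25 keV in scenario B, and above 250 keV in scenario C, we have not excluded all couplings between our bands and the supernova bounds.
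* They can be evaded if $\nu_4$ has a much faster invisible decay, or if the late thermal history is nonstandard.

Recoil experiments do not depend on the last two assumptions, and so remain complementary. A $^{51}$Cr signal at $10^{-12}\mu_B$ in the mass range of Eq. (22) would require new physics beyond the minimal dipole portal. A dedicated CMB analysis for lifetimes of $10^{11}$–$10^{12}$ s, together with a better limit on $y$, could extend the gap-free range to higher masses.
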